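\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\p}{\mathbb P}
\newcommand{\AAA}{\mathcal A}
\numberwithin{equation}{section}

\begin{document}

\title[Secant varieties and the addition map]
{On secant varieties of small dimension and the addition map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiantini and Ciliberto which bounds from below the dimension of the $k$--secant variety of an $R_k$--variety and lists the extremal varieties. The proof rests on the properness of the addition map on affine cones, which also yields their theorem on tangencies. We use neither the connectedness theorem nor Zak's results on Severi and Scorza varieties, and we never have to prove that the extremal varieties are smooth.
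\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset\p^r$ be an irreducible, non--degenerate variety of dimension $n$, and let $S^k(X)$ be its $k$--secant variety, swept out by the spans of $k+1$ points of $X$. How small can $S^k(X)$ be, if it is not the whole space? For $k=1$ and $X$ smooth the answer is due to Zak \cite{Zak}: the dimension is at least $\frac32n+1$, and there are just four extremal varieties, the \emph{Severi varieties}. Chiantini and Ciliberto \cite{CC} answered the question for every $k$, with smoothness replaced by a tangency condition, the \emph{$R_k$--property}. Their main result is that
$$\dim S^k(X)\geq \frac{k+2}2\,n+k,$$
and that equality holds only for certain Veronese, Segre and Grassmann varieties and, when $k=1$, for the $E_6$--variety.

In \cite{CC} the bound comes from an extension of Zak's theorem on tangencies, proved by means of the Fulton--Hansen connectedness theorem and applied to generic projections of the contact loci. For the classification, the authors compute all secant defects with the help of Zak's additivity inequality, show by a delicate argument that $X$ and its entry loci are smooth, and then appeal to Zak's classifications of Severi and Scorza varieties \cite[Chapters IV and VI]{Zak}. For smooth Severi varieties other proofs are in \cite{La}, \cite{Ch1}, \cite{Ru}. For Scorza varieties the shortest treatment known to us is Chaput's \cite{Ch2}, which reduces the problem to the list of simple Jordan algebras. It proceeds by induction, and it takes from \cite{Zak} the facts that the entry loci are again Scorza varieties, and that the last proper secant variety is a hypersurface of the least possible degree and is not a cone.

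The purpose of this paper is to go directly from the $R_k$--property to the bound and to the Jordan algebra. Besides generalities, the geometric tools are Terracini's Lemma, the linearity of Gauss fibres and Bertini's theorem. They are recalled in \S\ref{sec:prel}, together with Albert's list of simple Jordan algebras, which is the only classification we quote. Contact loci and $J_k$--tangency are the subject of \S\S\ref{sec:contact} and \ref{sec:jk}. In \S\ref{sec:tan} we observe that $J_k$--tangency gives the valuative criterion of properness for an addition map. A proper map of affine varieties is finite, so that certain joins have the expected dimension (Lemma \ref{lem:add}). The bound (Theorem \ref{thm:bound}) follows in \S\ref{sec:ln} from a telescoping sum.

The classification (Theorem \ref{thm:class}) is in \S\ref{sec:class}, for all $k\geq1$ at once. In the extremal case the above joins fill up the secant varieties. From this we deduce that $S^k(X)$ is a hypersurface whose equation has degree at most one in each direction belonging to $X$. These steps, Claims \ref{cl:hyp}--\ref{cl:lin}, take the place of both the smoothness theorem of \cite{CC} and the structure theory of Scorza varieties.

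Several ideas are borrowed. The comparison of $S^1(X)$ with the join of $X$ and a contact locus is Zak's, and the use of a chain of contact loci comes from \cite{CC}, as does Lemma \ref{lem:contact}, which we prove again. The projection from a Gauss fibre is shown to be birational, by other arguments, in \cite{Zak} and \cite{CC}. The proof of Theorem \ref{thm:tan} uses the principle that a generically finite map of affine varieties can fail to be proper only along a divisor (cf.\ \cite{Je}; see \cite{SSU} for an earlier algebraic approach to Zak's inequality for the Gauss map). Finally, the idea of Claim \ref{cl:dual}, to map $X$ onto the dual of $S^k(X)$ by a logarithmic Hessian, is Chaput's \cite{Ch1}, \cite{Ch2}. The product in Claim \ref{cl:jordan} is the one he uses, which goes back to Koecher and McCrimmon \cite{Mc}; we check its properties directly.

\section{Preliminaries and notation}\label{sec:prel}

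The ground field is $\C$, and $\p^r=\p(V)$ is the space of lines in a vector space $V$. Unless otherwise stated, $X\subset\p^r$ is an irreducible, non--degenerate, possibly singular projective variety of dimension $n\geq1$, and $k\geq1$ is an integer. For reducible varieties see Remark \ref{rem:red}.

A \emph{cone} is a closed irreducible subset of $V$ stable under multiplication by scalars. If $A$ and $B$ are cones, $A+B$ denotes the \emph{closure} of the set of sums $a+b$. It is the cone over the join of $\p(A)$ and $\p(B)$. We let $C$ be the cone over $X$, and $T_x\subset V$ its tangent space at a smooth point $x$. We put
$$S_i=C+\dots+C\quad(i+1\text{ summands}),\qquad \ell_i=\dim S_i.$$
Thus $S^i(X)=\p(S_i)$ has dimension $\ell_i-1$, and $\ell_0=n+1$.

We shall use the following standard facts.

\begin{itemize}
\item[(a)] \emph{Terracini's Lemma}, i.e.\ generic smoothness of addition: the tangent space to a sum of cones, at a sum of general points, is the sum of the tangent spaces at those points.
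\item[(b)] \emph{Linearity of Gauss fibres} \cite[Chapter I, \S2]{Zak}: if $v$ is a general point of a cone $S$, the closure of the set of smooth points of $S$ with tangent space $T_vS$ is a linear space, called the \emph{Gauss fibre} through $v$.
\item[(c)] \emph{Bertini's theorem} \cite[Theorem 3.3.1]{Laz}: under a dominant morphism from an irreducible variety to $\p^n$, the preimage of a general line is irreducible.
\end{itemize}

A \emph{Jordan algebra} is a commutative algebra in which the multiplications by $a$ and by $a^2$ commute, for every $a$.

\begin{theorem}[{Albert \cite{Al}; see \cite[Chapters V and VI]{Ja}}]\label{thm:albert}
Let $\AAA$ be a finite dimensional complex Jordan algebra with unit, in which no non--zero ideal consists of nilpotent elements. Then $\AAA$ is a direct sum of simple algebras. Each summand carries a homogeneous polynomial, its generic norm, and the rational map $v\mapsto v^{-1}$ is regular where none of these norms vanishes. A simple algebra whose norm $N$ has degree $\rho\geq3$ is, as a vector space with a form, one of the following:
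\begin{itemize}
\item[(i)] symmetric $\rho\times\rho$ matrices, with the determinant;
\item[(ii)] all $\rho\times\rho$ matrices, with the determinant;
\item[(iii)] skew--symmetric $2\rho\times2\rho$ matrices, with the Pfaffian;
\item[(iv)] hermitian $3\times3$ matrices over the complexified octonions, with the determinant; here $\rho=3$.
\end{itemize}
\end{theorem}

In these four cases put $\delta=1,2,4,8$ respectively. The hypersurface $N=0$ is irreducible. Its dual variety $X_{\rho,\delta}$ is the variety of matrices of minimal rank, that is $v_2(\p^{\rho-1})$, $\p^{\rho-1}\times\p^{\rho-1}$, $\G(1,2\rho-1)$, or the $E_6$--variety. One has
\begin{equation}\label{eq:models}
\dim X_{\rho,\delta}=(\rho-1)\delta,\qquad \dim\AAA=\rho+\frac\rho2\dim X_{\rho,\delta}.
\end{equation}
The secant varieties of $X_{\rho,\delta}$ are the loci of matrices of bounded rank, so $S^i(X_{\rho,\delta})$ is a hypersurface exactly for $i=\rho-2$.

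\section{Contact loci and Gauss fibres}\label{sec:contact}

Assume $S_k\neq V$ and fix general points $x_0,\dots,x_k\in C$. For $0\le i\leq k$ set
$$v_i=x_0+\dots+x_i,\qquad L_i=T_{v_i}S_i=T_{x_0}+\dots+T_{x_i}.$$
Since $C$ spans $V$ and $L_{i-1}\ne V$, we have $x_i\notin L_{i-1}$ for $1\le i\le k$.

\begin{definition}
For $1\le i\le k$, consider the closure of the set of smooth points $y\in C$ with $T_y\subset L_i$. The \emph{contact locus} $\Gamma_i$ is the union of those of its components which pass through one of $x_0,\dots,x_i$. We let $Y_i$ be a component of $\Gamma_i$ of maximal dimension through $x_i$, and $c_i$ its codimension in $C$. We let $W_i$ be the Gauss fibre of $S_i$ through $v_i$.
\end{definition}

Note that $Y_i$ is a cone, and that $Y_i\subset\Gamma_j$ for $i\leq j\leq k$.

\begin{lemma}[{cf.\ \cite[\S3]{CC}}]\label{lem:contact}
For $1\leq i\leq k$ one has:
\begin{itemize}
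\item[(i)] $c_i\leq\ell_i-\ell_{i-1}-1$;
\item[(ii)] $\Gamma_i$ is smooth of codimension $c_i$ in $C$ at each of $x_0,\dots,x_i$, it is contained in $W_i$, and $\dim W_i=\ell_i-(i+1)c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $x_i$ the projection $C\to V/L_{i-1}$ has constant rank $\ell_i-\ell_{i-1}$, so it is a submersion onto a germ of manifold of that dimension. The images of the points $tx_i$, with $t$ near $1$, form a curve along which this manifold has tangent space $L_i/L_{i-1}$. The preimage of the curve lies in $\Gamma_i$, which gives (i).

The addition $\sigma:C^{i+1}\to S_i$ is a submersion near $(x_0,\dots,x_i)$. For $(y_0,\dots,y_i)$ near this point, the tangent space to $S_i$ at $\sum y_j$ is $\sum T_{y_j}$, and it equals $L_i$ if and only if all the $y_j$ lie in $\Gamma_i$. So $\Gamma_i^{i+1}$ coincides locally with $\sigma^{-1}(W_i)$, which is smooth of codimension $\ell_i-\dim W_i$. Hence each factor is smooth, and all factors have the same codimension because the general points $x_j$ play symmetric roles. Finally, if $y\in\Gamma_i$ is near $x_j$, then $v_i-x_j+ty\in W_i$ for all $t$ near $1$, and so $y\in W_i$.
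\end{proof}

\section{$J_k$--tangency and the $R_k$--property}\label{sec:jk}

We recall three definitions from \cite[\S5]{CC}. By an \emph{arc} we mean a holomorphic map defined on a small disc $\Delta$ around $0\in\C$.

\begin{definition}\label{def:jk}
Let $L\subset V$ be a linear subspace and $Y\subset X\cap\p(L)$ a non--empty closed subset. Then $\p(L)$ is \emph{$J_k$--tangent} to $X$ along $Y$ if
$$\lim_{t\to0}\,\langle q_0(t),q_1(t),\dots,q_s(t)\rangle\subset\p(L)$$
whenever $1\leq s\leq k$, $q_0$ is an arc in $X$ meeting $\p(L)$ exactly for $t=0$, $q_1,\dots,q_s$ are arcs in $Y$, and $q_0(t),\dots,q_s(t)$ are independent for $t\neq0$.
\end{definition}

\begin{definition}
$X$ is an \emph{$R_k$--variety} if $S_k\neq V$ and, for $1\leq i\leq k$, the general hyperplane containing $\p(L_i)$ is $J_i$--tangent to $X$ along $\p(\Gamma_i)$.
\end{definition}

\begin{definition}
$X$ is \emph{$k$--smooth} if it is smooth and each of its subschemes of length $s+1\leq k+1$ spans a $\p^s$.
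\end{definition}

The next statement, also from \cite[\S5]{CC}, serves only to include $k$--smooth varieties in the results.

\begin{proposition}\label{prop:smooth}
If $X$ is $k$--smooth and $\p(L)$ is tangent to $X$ at all points of $Y$, then it is $J_k$--tangent along $Y$. Hence a $k$--smooth variety with $S^k(X)\neq\p^r$ is an $R_k$--variety.
\end{proposition}

\begin{proof}
Take arcs as in Definition \ref{def:jk}, and let $\mathcal Z\subset X\times\Delta$ be the reduced union of their graphs. It is flat over $\Delta$. Its central fibre $\mathcal Z_0$ has length $s+1$ and lies in the limit space, hence spans it. So we must show that any linear form $h$ vanishing on $L$ vanishes on $\mathcal Z_0$. This is clear away from $q_0(0)$.

Near $q_0(0)$, regard $h$ as a function of local coordinates on $X$. Since $h(q_0(0))=0$, the chain rule shows that $h(q_0(t))$ is either identically zero, or of higher order than $g(q_0(t))$ for some partial derivative $g$ of $h$. In both cases we can write $h(q_0(t))=t\,c(t)\,g(q_0(t))$ with $c$ holomorphic. Both $h$ and $g$ vanish on $Y$. Therefore $h-t\,c(t)g$ vanishes on all the graphs, that is on $\mathcal Z$. Now put $t=0$.
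\end{proof}

\section{The addition map and the theorem on tangencies}\label{sec:tan}

Tangency will be used only through the following lemma.

\begin{lemma}\label{lem:add}
Let $\p(L)$ be $J_k$--tangent to $X$ along $Y$. Let $Z=B_1+\dots+B_m$, where $1\leq m\leq k$ and the $B_j$ are cones over subvarieties of $Y$. Let $A\subset C$ be a cone not contained in $L$. Then the addition map $\alpha:A\times Z\to V$ is finite over $V\setminus L$. In particular
$$\dim(A+Z)=\dim A+\dim Z.$$
\end{lemma}

\begin{proof}
Since $\alpha$ is affine, it is enough to show that it is proper over $V\setminus L$. Suppose not. Then, after compactifying $A\times Z$, the closure of the graph of $\alpha$ has a point at infinity lying over some $v\notin L$. Approach this point along a curve whose general point is in the image of the dominant map $A\times B_1\times\dots\times B_m\to A\times Z$, and lift the curve after a finite base change. We obtain meromorphic germs $x(t)\in A$ and $b_j(t)\in B_j$ such that
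$$x(t)+\textstyle\sum b_j(t)\to v\quad\text{as }t\to0,$$
while $(x(t),\sum b_j(t))$ is unbounded. So both $x$ and $\sum b_j$ have a pole at $0$.

Modulo $L$, however, $x(t)$ tends to the non--zero class of $v$. Hence the arc $q_0(t)=[x(t)]$ meets $\p(L)$ exactly for $t=0$. Let $q_1,\dots,q_s$ be the arcs in $Y$ defined by a maximal subset of the $b_j$ which is independent for small $t\neq0$. Then $\langle q_0(t),\dots,q_s(t)\rangle$ contains $[x(t)+\sum b_j(t)]$. Its limit therefore contains $[v]\notin\p(L)$, contrary to $J_k$--tangency.

The last assertion follows, since $\alpha^{-1}(V\setminus L)$ is not empty.
\end{proof}

Although we shall not need it, the theorem on tangencies \cite[Theorem 6.1]{CC} is a quick consequence. Let $J(Y^k)$ be the union of the joins of $k$ components of $Y$, repetitions being allowed.

\begin{theorem}\label{thm:tan}
If $\p(L)\neq\p^r$ is $J_k$--tangent to $X$ along $Y$, then $\dim\p(L)\geq n+\dim J(Y^k)$.
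\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:add} with $A=C$ and with $Z$ the cone over a component of $J(Y^k)$ of maximal dimension. If the inequality fails, $L$ meets $\Sigma=C+Z$ in codimension at least two. Let $g$ be a regular function on $C\times Z$. By the lemma, the coefficients of its minimal polynomial over $\C(\Sigma)$ are regular on the normalization of $\Sigma$ outside the preimage of $L$, and hence everywhere. So $\alpha$ is finite. This is absurd, as $\alpha(y,-y)=0$ for all $y\in B_1$.
\end{proof}

\section{The theorem on linear normality}\label{sec:ln}

\begin{theorem}[{\cite[Theorem 7.5]{CC}}]\label{thm:bound}
Let $X\subset\p^r$ be an $R_k$--variety, or a $k$--smooth variety, of dimension $n$. Then either $S^k(X)=\p^r$ or
$$\dim S^k(X)\geq\frac{k+2}2\,n+k.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:smooth} we may assume that $X$ is an $R_k$--variety. Put $Y_{k+1}=C$. For $1\leq j\leq k$, the cones $Y_1,\dots,Y_j$ lie in $\Gamma_j$, whereas $Y_{j+1}$ does not lie in $L_j$, hence not in a general hyperplane containing $L_j$. By Lemma \ref{lem:add},
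$$\dim(Y_i+\dots+Y_{j+1})=\dim(Y_i+\dots+Y_j)+\dim Y_{j+1}\qquad(1\leq i\leq j\leq k).$$
By Lemma \ref{lem:contact} (i), $\dim Y_i\geq n+2-(\ell_i-\ell_{i-1})$ for $i\le k$. So, for all $a,b\geq0$ with $a+b=k$,
\begin{equation}\label{eq:main}
\ell_a\ \geq\ \dim(Y_{b+1}+\dots+Y_k+C)\ \geq\ n+1+a(n+2)-\ell_k+\ell_b.
\end{equation}
Add this to the inequality obtained by exchanging $a$ and $b$. Whatever $a$ is, the result is $2\ell_k\geq2(n+1)+k(n+2)$, which is the assertion.
\end{proof}

\begin{remark}\label{rem:red}
In \cite{CC} the bound is stated also for reducible $X$ of pure dimension $n$. Then $S^i(X)$ means the union of the joins of $i+1$ distinct components, the secant varieties are taken to be of pure dimension \cite[\S2]{CC}, and the points $x_i$ lie on distinct components $C_i$ of $C$. Our proof covers this case. Indeed Proposition \ref{prop:smooth} and Lemma \ref{lem:add} do not use the irreducibility of $X$, and Lemma \ref{lem:contact} (i) needs only $x_i\notin L_{i-1}$.

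If we had $x_i\in L_{i-1}$, then $C_i\subset L_{i-1}$ and $\ell_i=\ell_{i-1}$. By purity, the sum of any $i$ among $T_{x_0},\dots,T_{x_i}$ would contain all components other than the $i$ involved. Hence $L_i=V$, which is excluded. Next, some component $C'$ is not contained in $L_k$, and after renumbering $x_0,\dots,x_k$ it is different from $C_1,\dots,C_k$. With $Y_{k+1}=C'$ in place of $C$ we get \eqref{eq:main} for $a=k$, $b=0$, and this is already the bound.
\end{remark}

\section{The classification of $k$--Severi varieties}\label{sec:class}

\begin{definition}[\cite{CC}]
An irreducible, non--degenerate $R_k$--variety of dimension $n$ is a \emph{$k$--Severi variety} if $\dim S^k(X)=\frac{k+2}2n+k<r$.
\end{definition}

\begin{theorem}[{\cite[\S8]{CC}, and \cite{Zak} for smooth $X$ and $k=1$}]\label{thm:class}
Up to projective equivalence, the $k$--Severi varieties are:
\begin{itemize}
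\item[(i)] the Veronese variety $v_2(\p^{k+1})\subset\p^{(k+1)(k+4)/2}$;
\item[(ii)] the Segre variety $\p^{k+1}\times\p^{k+1}\subset\p^{k^2+4k+3}$;
\item[(iii)] the Grassmann variety $\G(1,2k+3)\subset\p^{\binom{2k+4}2-1}$;
\item[(iv)] for $k=1$ only, the $16$--dimensional $E_6$--variety in $\p^{26}$.
\end{itemize}
In particular they are smooth.
\end{theorem}

\begin{proof}
That these are $k$--Severi varieties is checked in Example \ref{ex:models}. Conversely, let $X$ be a $k$--Severi variety. By the proof of Theorem \ref{thm:bound}, both inequalities in \eqref{eq:main} are equalities, for every $a$. Put $Z=Y_1+\dots+Y_k$. The cases $a=1$ and $a=k$ give
\begin{equation}\label{eq:eq}
S_1=C+Y_k,\qquad S_k=C+Z,\qquad c_i=\ell_i-\ell_{i-1}-1\quad(1\leq i\leq k).
\end{equation}
Write $W=W_k$ and let $\pi:V\to V/W$ be the projection. By Lemma \ref{lem:contact} (ii), $Y_k\subset Z\subset W$.

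\begin{claim}\label{cl:hyp}
$S_k$ is a hypersurface, $\pi|_C$ is dominant and generically finite, and $\dim Y_k\geq2$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $G_j$ be the component of $\Gamma_k$ through $x_j$. The product $G_0\times\dots\times G_{k-1}$ has codimension $kc_k$ in $C^k$, and the addition $C^k\to S_{k-1}$ is a submersion at $(x_0,\dots,x_{k-1})$. So $G_0+\dots+G_{k-1}$ has dimension at least $\ell_{k-1}-kc_k$. Adding $C$ and applying Lemma \ref{lem:add}, we get $\ell_k\geq n+1+\ell_{k-1}-kc_k$. By \eqref{eq:eq} this says $(k+1)c_k\geq n$.

On the other hand $C+C=C+Y_k\subset C+W$. So the cone $C+W$ is stable under addition. It is then a linear space containing $C$, that is, $C+W=V$. Therefore
$$\ell_k+1\leq\dim V\leq n+1+\dim W=n+1+\ell_k-(k+1)c_k\leq\ell_k+1.$$
Equality holds throughout, which gives the first two assertions and $n=(k+1)c_k$. Thus $\dim Y_k=kc_k+1\geq2$.
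\end{proof}

Choose a dense open set $\Omega\subset(V/W)\setminus\{0\}$, stable under $\C^*$, such that $C^\circ=C\cap\pi^{-1}(\Omega)$ is finite and \'etale over $\Omega$.

\begin{claim}\label{cl:bir}
The map $\pi:C^\circ\to\Omega$ is an isomorphism.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $(z,w)\in C\times Y_k$ be general. We show that the fibre of $\pi|_C$ through $z$ lies on the line $z+\C w$. This suffices, since $\dim Y_k\geq2$ allows us to change the direction of $w$ while keeping $z$ fixed.

By \eqref{eq:eq}, $z+w$ is a general point of $S_1$. So $z+w=x+y$ with $(x,y)$ general in $C\times C$. Let $P$ be the Gauss fibre of $S_1$ through this point. For $t$ near $1$ the tangent space to $S_1$ at $z+tw$ is $T_z+T_wY_k$, independently of $t$. Hence $w\in P\cap W$.

Let $Q$ be the germ at $x$ of the contact locus of the pair $x,y$. By Lemma \ref{lem:contact} (ii) and \eqref{eq:eq}, $Q$ is smooth, $P$ contains $Q$ and $y$, and
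$$\dim P=\ell_1-2c_1=n+2-c_1=\dim Q+1.$$
As $\pi|_C$ is a local isomorphism at $x$ and $\pi(w)=0$, it follows that $P\cap W=\C w$ and that $\pi(Q)$ is a neighbourhood of $\pi(x)$ in $\pi(P)$.

Now $\Lambda=\langle\pi(x),\pi(y)\rangle$ is a general $2$--dimensional subspace of $V/W$, so $B=C^\circ\cap\pi^{-1}(\Lambda)$ is irreducible by Bertini's theorem. Since $\Lambda\subset\pi(P)$, the germ of $B$ at $x$ lies in $Q$, and therefore $B\subset P$. But $\pi(z)=\pi(x)+\pi(y)\in\Lambda\cap\Omega$. So the whole fibre through $z$ lies in $P$, hence in $z+(P\cap W)=z+\C w$.
\end{proof}

Let $F$ be an irreducible homogeneous equation of $S_k$. Its degree is at least $3$, because the polar form of a quadric vanishing on $C+C$ vanishes on $C\times C$, hence identically. We write $\partial_x$ for the derivative in the direction $x\in V$.

\begin{claim}\label{cl:lin}
For all $x\in C$, the polynomial $\partial_x^2F$ is identically zero.
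\end{claim}

\begin{proof}[Proof of the Claim]
By Claim \ref{cl:bir}, addition is an isomorphism $C^\circ\times W\to\pi^{-1}(\Omega)$. The image of $C^\circ\times Z$ is closed in $\pi^{-1}(\Omega)$, and dense in $S_k$ by \eqref{eq:eq}. Thus, for $x\in C^\circ$ and $w\in W$, we have $x+w\in S_k$ if and only if $w\in Z$. In particular $Z\neq W$.

Take general $x\in C$ and $w\in W$. By the above, the polynomial $t\mapsto F(w+tx)$ vanishes only at $t=0$. This root is simple, since $x\notin L_k=\ker dF_w$. So the polynomial has degree one. As $W$ passes through the general point $v_k$ of $S_k$, continuity gives $\partial_x^2F(v+tx)=0$ for all $v\in S_k$, $x\in C$ and $t\in\C$. For fixed $x\in C\setminus L_k$ the points $v+tx$ are dense in $V$, and the claim follows.
\end{proof}

Let $C^*\subset V^*$ be the closure of $\{dF_v:v\in S_k\}$, i.e.\ the cone over the dual variety of $S^k(X)$. For $a\in V$ with $F(a)\neq0$, consider the symmetric linear map
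$$\tau_a:V\to V^*,\qquad \tau_a(b)(c)=-\partial_b\partial_c\log F(a).$$

\begin{claim}\label{cl:dual}
For general $a$, the set $\tau_a(C)$ is a dense subset of $C^*$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $x\in C$, Claim \ref{cl:lin} gives the identity
$$F(v-x)/F(v)=1-\partial_x\log F(v).$$
Differentiating it at $v=a$ we find that
\begin{equation}\label{eq:tau}
\tau_a(x)=dF_{a-x}/F(a)\qquad\text{if }x\in C\text{ and }a-x\in S_k.
\end{equation}
A general $x\in C$ has $\partial_xF(a)\neq0$, because $dF_a\neq0$ and $C$ spans $V$. By the same identity it can be rescaled so that $a-x\in S_k$. Hence $\tau_a(C)\subset C^*$.

Conversely, $h=dF_{v_k}$ is a general point of $C^*$. By Claim \ref{cl:hyp}, a general $a\in V$ is $x+w$ with $x\in C$ and $w\in W$ general, and then $\tau_a(x)$ is a non--zero multiple of $h$ by \eqref{eq:tau}. So the constructible set $\{(a,h):h\in\tau_a(C)\}$ is dense in $V\times C^*$, and its fibre over a general $a$ is dense in $C^*$.
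\end{proof}

Let $U\subset V$ be the annihilator of $C^*$; we shall see at the end that $U=0$. For $u\in U$ the polynomial $\partial_uF$ vanishes on $S_k$, hence is zero by degree reasons. So $F$ and $\tau$ descend to $\AAA=V/U$. Moreover $dF$ is constant on $v_k+U$, so $U\subset W$. By Claim \ref{cl:hyp}, the closure $\bar C$ of the image of $C$ in $\AAA$ then has dimension $n+1$. Since $C^*$ spans $\AAA^*$, Claim \ref{cl:dual} shows that, for general $a$,
\begin{equation}\label{eq:iso}
\tau_a:\AAA\to\AAA^*\ \text{ is an isomorphism, and }\ \tau_a(\bar C)=C^*.
\end{equation}
Fix a general $e\in\AAA$. Define a non--degenerate symmetric form and a commutative product on $\AAA$ by
$$(b,c)=\tau_e(b)(c),\qquad (bc,c')=\tfrac12\,\partial_b\partial_c\partial_{c'}\log F(e).$$

\begin{claim}\label{cl:jordan}
$\AAA$ is a simple Jordan algebra, and $F$ is its norm up to a constant.
\end{claim}

\begin{proof}[Proof of the Claim]
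The multiplication $M_b$ by $b$ is self--adjoint, and $-2M_b$ is the derivative of $g_a=\tau_e^{-1}\tau_a$ at $a=e$ in the direction $b$. As $\tau_{te}=t^{-2}\tau_e$, the element $e$ is a unit. Let $j(v)$ be the gradient of $\log F$ at $v$ with respect to $(\ ,\ )$. Euler's formula gives $j(e)=e$.

By \eqref{eq:iso}, for $a$ near $e$ the map $g_a$ preserves $\bar C$. So it preserves the sum of $k+1$ copies of $\bar C$, which is the hypersurface $F=0$, and $F(g_av)/F(v)$ does not depend on $v$. Differentiating at $a=e$, we see that $(j(v),bv)=(v\,j(v),b)$ does not depend on $v$ either. Hence $v\,j(v)=e$. Putting $a^0=e$ and $a^{m+1}=a\,a^m$, we get for small $a$
\begin{equation}\label{eq:series}
j(e-a)=(1-M_a)^{-1}e=\sum_{m\geq0}a^m.
\end{equation}
Since $j$ is a gradient, each term of this series has a self--adjoint differential. The differential of $a^4=a(a(aa))$ is $M_{a^3}+M_aM_{a^2}+2M_a^3$. So $M_aM_{a^2}$ is self--adjoint, which means that $M_a$ and $M_{a^2}$ commute. Thus $\AAA$ is a Jordan algebra, and $j(v)=v^{-1}$ by \eqref{eq:series}.

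If $a$ is nilpotent, then
$$\frac{d}{dt}\log F(e-ta)=-\sum_{m\ge0}(a^m,a)\,t^m$$
is a polynomial in $t$ which tends to $0$ at infinity, whence $(e,a)=0$. If $a$ lies in an ideal of nilpotent elements, then $(b,a)=(e,ab)=0$ for all $b$, and $a=0$. So Theorem \ref{thm:albert} applies. As $v^{-1}=j(v)$ has a pole along the irreducible hypersurface $F=0$, the polynomial $F$ divides the norm $N$ of one simple summand, and depends only on that summand. There are no other summands, because $\tau_e$ is non--degenerate. Finally $\deg N\geq\deg F\geq3$, so $N$ is one of the irreducible forms listed in Theorem \ref{thm:albert}, and it is proportional to $F$.
\end{proof}

By \eqref{eq:iso} and Claim \ref{cl:jordan}, $\p(\bar C)$ is projectively equivalent to $\p(C^*)=X_{\rho,\delta}$ for some $\rho\ge 3$ and $\delta$. It has dimension $n$, and its $k$--secant variety is a hypersurface, so $\rho=k+2$. Then \eqref{eq:models} gives
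$$\dim\AAA=k+2+\frac{k+2}2\,n=\ell_k+1=\dim V.$$
Hence $U=0$, and $X$ is projectively equivalent to $X_{k+2,\delta}$, as asserted.
\end{proof}

It remains to see that the varieties in the list do occur, so that Theorem \ref{thm:bound} is sharp.

\begin{example}\label{ex:models}
Let $X=X_{k+2,\delta}$. By \eqref{eq:models}, the hypersurface $S^k(X)$ has dimension $\frac{k+2}2n+k$. We check the $R_k$--property. The $E_6$--variety is smooth, hence $1$--smooth, and Proposition \ref{prop:smooth} applies to it. In the other cases $C\setminus\{0\}$ consists of the matrices of the given type of rank $\mu$, where $\mu=2$ in the skew--symmetric case and $\mu=1$ otherwise.

Let $i\leq k$. In suitable bases write matrices in blocks $x_{11},x_{12},x_{21},x_{22}$, with $x_{11}$ of size $\mu(i+1)$, so that $x_0,\dots,x_i$ belong to the space $E$ defined by $x_{12}=0$, $x_{21}=0$, $x_{22}=0$. The space $T_y$ consists of the matrices in $V$ mapping the kernel of $y$ into its image. It follows that $L_i=\{x_{22}=0\}$ and $\Gamma_i\subset E$.

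Let $H\supset L_i$ be a hyperplane, and take arcs as in Definition \ref{def:jk} for $\p(H)$ and $\p(\Gamma_i)$. Write $q_0(t)=[x(t)]$ with $x$ holomorphic and $x(0)\neq0$. It suffices to show that the limit of $E+\C x(t)$ lies in $H$. This is clear if $x(0)\notin E$. If $x(0)\in E$, then $x_{11}$ has a $\mu\times\mu$ submatrix $x'_{11}$ which is invertible at $t=0$. Since $x(t)$ has rank $\mu$, we have $x_{22}=x'_{21}(x'_{11})^{-1}x'_{12}$, where $x'_{21}$ and $x'_{12}$ are the corresponding columns of $x_{21}$ and rows of $x_{12}$. So $x_{22}$ vanishes at $t=0$ to higher order than the pair $(x_{12},x_{21})$, and the limit lies in $L_i\subset H$.
\end{example}

\end{document}
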